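\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\MMS}{\mathsf{MMS}}
\newcommand{\DIV}{\mathrm{DIV}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\fv}{\mathbf{v}}

\title{Maximin Share with Subjective Divisibility:\\ The Optimal Ratio Is 2/3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In fair division with subjective divisibility, each agent has her own additive valuation and her own view of which goods can be split. Bei, Liu and Lu showed that, for every $n\ge2$ agents, one cannot guarantee more than $\frac23$ of the maximin share (MMS) in this model, and that one can guarantee $\frac12$. Bei, Ding, Li and Wang raised the guarantee to $\frac59$, and Feige raised it to $\frac35$. For general additive valuations, the ratio $\frac23$ was known to be attainable only with at most four agents.

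We close the gap. For any number of agents, a $\frac23$-MMS allocation exists and can be computed in polynomial time, without knowledge of the MMS values. The proof measures how far each agent is from being able to act as a lone divider, and then selects, all at once, groups of two or three agents who share a good.
\end{abstract}

\section{Introduction}

A basic question in fair division is how much value can be promised to every agent at the same time. If all resources are divisible, each of $n$ agents can be promised a $\frac1n$ fraction of her total value~\cite{Steinhaus}. If they are not, the usual benchmark is the \emph{maximin share} (MMS) of Budish~\cite{Budish}: the largest value $x$ such that the agent can split the goods into $n$ bundles, each worth at least $x$ to her. With indivisible goods and additive valuations, the full MMS cannot always be given to everyone~\cite{KPW}, but a $\frac79$ fraction of it can~\cite{HZ}.

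Whether a good can usefully be split may depend on who receives it. Half of a warehouse serves a firm that stores boxes, but is useless to a firm that needs the whole floor for a production line. Bei, Liu and Lu~\cite{BLL} captured this in the model of \emph{subjective divisibility}, where each agent labels each good as divisible or indivisible. An agent may cut her divisible goods when she determines her MMS, although the pieces may be worthless to everybody else.

This conflict limits what can be achieved. For every $n\ge 2$, no ratio above $\frac23$ can be guaranteed, even if all goods have the same value~\cite{BLL}. On the positive side, Bei, Liu and Lu obtained $\frac12$ in general and $\frac23$ for $n\le3$. Bei, Ding, Li and Wang~\cite{BDLW} obtained $\frac59$ in general, and $\frac23$ when $n\le4$ or when all goods have the same value. They posed the optimal ratio for five or more agents as their main open problem and suggested that it might be $\frac23$. Feige~\cite{Feige} then obtained $\frac35$, which to our knowledge is the best previous bound.

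In this paper we prove that the optimal ratio is $\frac23$ for every $n\ge2$.

\subsection{Contribution Overview}

Our main result (Theorem~\ref{thm:main}) is a polynomial-time algorithm that returns a $\frac23$-MMS allocation for every instance. Table~\ref{tab:results} compares it with earlier work. The algorithm does not need the MMS values, which are NP-hard to compute. It gives each agent $\frac23$ of an explicit upper bound on her MMS. The existence result also holds when the divisible goods are heterogeneous (Corollary~\ref{cor:cake}).

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcc}
\toprule
 & Guarantee for all $n$ & Ratio $2/3$ attained for\\
\midrule
Bei, Liu and Lu~\cite{BLL} & $1/2$ & $n\le3$\\
Bei, Ding, Li and Wang~\cite{BDLW} & $5/9$ & $n\le4$\\
Feige~\cite{Feige} & $3/5$ & $n\le4$\\
This paper & $2/3$ & all $n$\\
\bottomrule
\end{tabular}
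\caption{MMS guarantees for additive valuations with subjective divisibility.}
\label{tab:results}
\end{table}

We start from the approach of Feige~\cite{Feige}. If some agent can split the goods into $n$ acceptable bundles without cutting any good, then she can act as a lone divider, and some agents leave at little cost to the rest. If nobody can, one lets two agents share a good that both regard as divisible, and gives each of them one more good. The trouble is that these goods may be the very goods that a third agent needs to cut. Feige shows that a bad sequence of such steps holds his algorithm to $\frac35$.

We avoid this by choosing all the shared goods together and never using divisibility afterwards. There are three ingredients.
\begin{itemize}[leftmargin=*]
\item A one-parameter family of weight functions assigns to each agent a \emph{level} $\ell$, which bounds how much sharing by others is needed before she can act as a divider. An agent of level $\ell\ge1$ has $\ell+1$ divisible goods and $3\ell+1$ valuable goods such that a third of any of the former, together with any other of the latter, satisfies her (Lemma~\ref{lem:structure}). So the agents who need much sharing are also good at sharing.
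\item A combinatorial lemma selects groups of two or three agents, each sharing one good (Lemma~\ref{lem:plan}). Once these groups have left, roughly half or more of the remaining agents are able to divide, up to an allowance for the groups of three.
\item The agents who cannot divide simply take two goods each. This may be expensive for the others, but every agent served by a divider, and every group of three, saves enough to pay for one such pair (Lemmas~\ref{lem:after} and~\ref{lem:finish}).
\end{itemize}

\subsection{Related Work}

For indivisible goods, Kurokawa, Procaccia and Wang~\cite{KPW} proved that $\frac23$-MMS allocations exist. Later improvements include $\frac34$~\cite{GHSSY}, slightly more than $\frac34$~\cite{AG}, and $\frac79$~\cite{HZ}, while no ratio above $\frac{39}{40}$ is possible in general~\cite{FST}. Mixtures of divisible and indivisible goods, with all agents agreeing on which is which, were studied in~\cite{BLLLL,BLLW}. Feige and Gafni~\cite{FG} obtained $\frac23$-MMS in a different model, in which goods can be sold and the proceeds divided.

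Our proof uses several earlier ideas. The treatment of large goods is that of Bei, Liu and Lu~\cite{BLL}. From Bei, Ding, Li and Wang~\cite{BDLW} we take the idea of matching several agents to one divisible good and singling out the critical agents who stay unmatched. We also use their reduction that hands out pairs of medium goods, and our upper bound on the MMS is a closed-form variant of their normalization. The lone divider method goes back to Steinhaus and Kuhn~\cite{Steinhaus,Kuhn}; see~\cite{KPW,AS} for its use with maximin shares. Feige~\cite{Feige}, building on~\cite{FG}, brought it to the present model by forbidding the divider to cut goods. He showed, for the ratio $\frac35$, that an agent who cannot divide has two sizeable divisible goods and three valuable goods. Lemma~\ref{lem:structure} is a graded version of this statement for the ratio $\frac23$. Finally, pairing medium goods and then filling bags is standard (see, e.g.,~\cite{GMT}), and bounds that depend on a threshold parameter are classical in bin packing~\cite{MT}.

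\section{Preliminaries}

An instance $I=\langle N,M,\fv\rangle$ has a set $N=\{a_1,\ldots,a_n\}$ of agents and a finite set $M$ of goods. Agent $a_i$ has a value $v_i(g)\ge0$ for each good $g$, and a partition of $M$ into her divisible goods $M_i^{\DIV}$ and her indivisible goods $M_i^{\IND}$. A fraction $x\in[0,1]$ of $g$ is worth $x\,v_i(g)$ to her if $g\in M_i^{\DIV}$ or $x=1$, and is worth $0$ otherwise. In statements about running time, the values are rational numbers given in binary.

A \emph{bundle} contains a fraction of each good, and its value is the sum of the values of these fractions. It is \emph{integral} if it consists of entire goods. An \emph{allocation} $(A_1,\ldots,A_n)$ is a partition of the goods into $n$ bundles, where $A_i$ goes to $a_i$. Enlarging a bundle never lowers its value, so we may leave goods unassigned and hand them out arbitrarily at the end. The maximin share of $a_i$ is
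\[
\MMS_i=\max_{(A_1,\ldots,A_n)}\ \min_{1\le j\le n}v_i(A_j),
\]
where the maximum is over all allocations.

\begin{definition}[$\alpha$-MMS]
An allocation is \emph{$\alpha$-MMS} if $v_i(A_i)\ge\alpha\cdot\MMS_i$ for all $a_i\in N$.
\end{definition}

The upper bound of $\frac23$ is due to Bei, Liu and Lu~\cite{BLL}. We include an instance for completeness.

\begin{example}\label{ex:upper}
Let $n\ge2$. There are goods $g_1,\ldots,g_{2n-1}$, each worth $1$ to everyone, and $M_i^{\DIV}=\{g_i\}$. Agent $a_i$ can form two bundles of one and a half goods and $n-2$ bundles of two goods, so $\MMS_i\ge\frac32$. In any allocation, each good gives positive value to at most one agent. Hence some agent draws value from at most one good, and receives at most $1\le\frac23\MMS_i$.
\end{example}

\section{Weights and Integral Partitions}\label{sec:tools}

This section replaces the maximin share by a family of inequalities that are easy to maintain, and shows when an agent can act as a divider.

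\subsection{Normalization}

Fix an agent $a_i$. Number her indivisible goods so that their values are $x_1\ge x_2\ge\cdots$, adding dummy goods of value $0$ so that there are at least $2n$ of them. Define
\begin{equation}\label{eq:mu}
\mu_i=\min_{\substack{p,t\ge0\\ p+t<n}}\ \frac{1}{n-p-t}\Bigl(v_i(M)-\sum_{j=1}^{p}x_j-\sum_{j=n-t+1}^{n+t}x_j\Bigr),
\end{equation}
where $p$ and $t$ are integers. The two sums involve disjoint sets of goods.

\begin{lemma}\label{lem:mu}
$\MMS_i\le\mu_i$.
\end{lemma}

\begin{proof}
Fix $p$, $t$ and a partition that attains $\MMS_i$. We may assume that it cuts no indivisible good of $a_i$, and we place the dummy goods anywhere. Call the indivisible goods numbered $p+1,\ldots,n+t$ \emph{marked}. Choose $p$ bundles that together contain the goods $1,\ldots,p$. Among the other bundles, choose $t$ that contain the most marked goods.

The $p+t$ chosen bundles contain at least $2t$ marked goods. This is clear if each of the last $t$ contains at least two. Otherwise each unchosen bundle contains at most one, so the chosen bundles contain at least $(n+t-p)-(n-p-t)=2t$. Any $2t$ marked goods are worth at least $\sum_{j=n-t+1}^{n+t}x_j$. Thus the average value of the $n-p-t$ unchosen bundles is at most the term for $(p,t)$ in~\eqref{eq:mu}, and this average is at least $\MMS_i$.
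\end{proof}

An agent with $\mu_i=0$ is satisfied by the empty bundle. For every other agent we scale $v_i$ so that $\mu_i=3$. This scaling is done once and is not repeated when agents leave. \emph{Our goal is now to give each of these agents value at least $2$.} A good $g$ is \emph{large} for $a_i$ if $v_i(g)\ge2$, \emph{medium} if $1\le v_i(g)<2$, and \emph{small} if $v_i(g)<1$.

\subsection{Weight Functions}

Throughout the paper, $c$ ranges over the interval $[1,\frac32]$. Let
\[
f_c(x)=\begin{cases}
x & \text{if } 0\le x\le c,\\
c & \text{if } c\le x\le 3-c,\\
x-(3-2c) & \text{if } 3-c\le x\le 3,\\
2c & \text{if } x\ge3.
\end{cases}
\]
The function $f_c$ is nondecreasing and satisfies
\begin{equation}\label{eq:f}
f_c(x)\le\min\{x,2c\},\qquad
f_c(x)\ge x-(3-2c)\ \text{ if } x\le3,\qquad
f_c(x)\le 2c-1\ \text{ if } x\le2.
\end{equation}
For a set $S$ of goods we use two weights:
\[
F_i^c(S)=\sum_{g\in S}f_c(v_i(g)),\qquad
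W_i^c(S)=F_i^c(S\cap M_i^{\IND})+v_i(S\cap M_i^{\DIV}).
\]
The maximin share gives a lower bound on $W_i^c$, whereas integral partitions require a lower bound on $F_i^c$. If $S$ contains no good that is large for $a_i$, then $F_i^{3/2}(S)=W_i^{3/2}(S)=v_i(S)$.

\begin{lemma}\label{lem:weight}
If $\mu_i=3$, then $W_i^c(M)\ge2cn$ for all $c$.
\end{lemma}

\begin{proof}
Suppose that $a_i$ has $p$ indivisible goods of value above $3$ and $s\ge p$ indivisible goods of value above $c$. Let $t=\max\{0,s-n\}$. If $p+t\ge n$, then $s+p\ge2n$, and so $W_i^c(M)\ge2cp+c(s-p)\ge2cn$.

Now let $p+t<n$. The goods $1,\ldots,p$ contribute $2cp$ to $W_i^c(M)$, and the goods $n-t+1,\ldots,n+t$ contribute at least $2ct$. By~\eqref{eq:mu}, all other goods together are worth at least $3(n-p-t)$. Among them are $s-p-2t\le n-p-t$ indivisible goods of value above $c$. By~\eqref{eq:f}, each of these contributes at least its value minus $3-2c$, and the rest contribute their full value. So the other goods contribute at least $2c(n-p-t)$.
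\end{proof}

\subsection{The Divider Step}

In an instance with $n\ge1$ agents, we say that $a_i$ \emph{can divide} if there are $n$ disjoint integral bundles, each worth at least $2$ to her.

\begin{lemma}\label{lem:divide}
Suppose that no good is large for $a_i$. Under any of the following conditions she can divide, and the bundles can be found in polynomial time:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item she has at least $2n$ medium goods;
\item $F_i^c(M)\ge2cn-1$ for all $c$;
\item she has at most $n$ medium goods and $v_i(M)\ge3n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two medium goods are worth at least $2$, which settles (a). So let $a_i$ have $s<2n$ medium goods, and put $t=\max\{0,s-n\}$ and $k=n-t\ge1$. Form $t$ bundles by pairing her $2t$ least valuable medium goods. The set $R$ of remaining goods contains at most $k$ medium goods, and exactly $k$ if $t>0$. We claim that
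\begin{equation}\label{eq:R}
v_i(R)\ge3k-1.
\end{equation}
Both (b) and (c) give $v_i(M)\ge3n-1$. This implies~\eqref{eq:R} if no paired good is worth more than $\frac32$, and in particular if $t=0$. Otherwise (b) holds, and the most valuable paired good is worth $3-c$ for some $c\in(1,\frac32)$. For this $c$ every paired good has weight at most $c$, so $F_i^c(R)\ge2ck-1$. Each of the $k$ medium goods in $R$ is worth at least $3-c$, so its value exceeds its weight by $3-2c$. Hence $v_i(R)\ge2ck-1+k(3-2c)=3k-1$.

Now open $k$ bags and put the medium goods of $R$ into different bags. As long as possible, add a small good to a bag worth less than $2$. Every bag stays below $3$. If some bag ended below $2$, then all of $R$ would be in the bags and $v_i(R)<3(k-1)+2$, contrary to~\eqref{eq:R}.
\end{proof}

The next lemma is a standard consequence of Hall's theorem. For $q=1$ it yields an envy-free matching~\cite{AS}, and the case $q=2$ is used in~\cite{BDLW}.

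\begin{lemma}\label{lem:hall}
Let $q\in\{1,2\}$. Consider a bipartite graph between a nonempty set $N$ of agents and a set of objects, in which at least $q|N|$ objects have a neighbor. In polynomial time we can find a nonempty set $N^*\subseteq N$ and assign $q$ adjacent objects to each agent of $N^*$, so that no object is assigned twice and no assigned object is adjacent to an agent of $N\setminus N^*$.
\end{lemma}

\begin{proof}
Compute a maximum matching with $q$ copies of each agent. If it covers all copies, take $N^*=N$. Otherwise it yields a nonempty set $S\subseteq N$ with fewer than $q|S|$ neighbors, and $S\ne N$ by the hypothesis. Delete $S$ and its neighbors. The remaining graph satisfies the hypothesis and none of its objects is adjacent to $S$, so we can recurse on it.
\end{proof}

Suppose that some agent can divide. A \emph{divider step} applies Lemma~\ref{lem:hall} with $q=1$ to her $n$ bundles, where each agent is adjacent to the bundles that she values at $2$ or more. As a result, some $k\ge1$ agents leave with value at least $2$, and each of their $k$ integral bundles is worth less than $2$ to every agent who stays.

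\section{Tight Approximation for Any Number of Agents}\label{sec:main}

\begin{theorem}\label{thm:main}
For every instance with subjective divisibility, an allocation with $v_i(A_i)\ge\frac23\mu_i\ge\frac23\MMS_i$ for all $a_i\in N$ exists and can be computed in polynomial time. Consequently, the optimal MMS approximation ratio is exactly $\frac23$ for every $n\ge2$.
\end{theorem}

The algorithm has three phases. Agents leave as soon as they receive a bundle, and from now on $N$, $M$ and $n=|N|$ refer to the current instance.

\subsection{Phase 1: Reducing the Instance}

Call an instance \emph{valid} if $W_i^c(M)\ge2cn$ for all $a_i\in N$ and all $c$. By Lemma~\ref{lem:weight}, the scaled input is valid once the agents with $\mu_i=0$ have been dismissed.

\begin{definition}[Level]
In an instance without large goods, the \emph{level} $\ell_i$ of agent $a_i$ is the least integer $\ell\ge0$ for which at least one of the following holds:
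\begin{enumerate}[label=(L\arabic*),itemsep=0pt,leftmargin=3em]
\item $a_i$ has at least $2n-\ell$ medium goods;
\item $F_i^c(M)\ge2cn-(\ell+1)(3-2c)$ for all $c$.
\end{enumerate}
\end{definition}

Both conditions become weaker as $\ell$ grows, and $\ell_i\le2n$. Since $3-2c\le1$, an agent of level $0$ can divide by Lemma~\ref{lem:divide}. Let $U$ be the set of goods that are medium for at least one agent. While agents remain, we perform the first of the following steps that applies.

\paragraph{Step 1: Large goods.}
Suppose that a good $g$ is large for some agent. Each such agent claims the least fraction of $g$ that is worth at least $2$ to her. An agent with the least claim $x$ leaves with that fraction. If $x<1$, the remainder replaces $g$ and counts as an entire good from now on. It is divisible and worth $(1-x)v_j(g)$ to each $a_j$ with $g\in M_j^{\DIV}$, and it is worth $0$ to the other agents.

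\paragraph{Step 2: Many medium goods.}
Suppose that $|U|\ge2n$. Apply Lemma~\ref{lem:hall} with $q=2$, where each agent is adjacent to her medium goods. The agents of $N^*$ leave with their two goods.

\paragraph{Step 3: An agent of level $0$.}
If there is such an agent, perform a divider step with her bundles.

\begin{lemma}\label{lem:reduce}
In each of Steps 1--3, at least one agent leaves, every leaving agent receives value at least $2$, and a valid instance remains valid.
\end{lemma}

\begin{proof}
The first two statements hold by construction. For the third, let $a_j$ be an agent who stays. It suffices to show that $W_j^c(M)$ falls by at most $2c$ per leaving agent.

In Step~1, if $g\in M_j^{\IND}$, the loss is $f_c(v_j(g))\le2c$. If $g\in M_j^{\DIV}$, the loss is $x\,v_j(g)\le2\le2c$, because either $v_j(g)<2$ or $x$ is at most the claim of $a_j$. In Step~2 the assigned goods are small for $a_j$. So in Steps~2 and~3 every removed bundle $B$ is integral, and $W_j^c(B)\le v_j(B)<2\le2c$.
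\end{proof}

If agents remain when no step applies, we call the instance \emph{irreducible}. That is, it is valid, no good is large for any agent, $|U|\le2n-1$, and every agent has level at least $1$. The next lemma shows that these agents have many ways of being satisfied by sharing.

\begin{lemma}\label{lem:structure}
In an irreducible instance, each agent $a_i$ has sets $D_i\subseteq U\cap M_i^{\DIV}$ and $H_i\subseteq M$, not necessarily disjoint, such that
\[
|D_i|\ge\ell_i+1,\qquad |H_i|\ge3\ell_i+1,\qquad
v_i(h)+\tfrac13v_i(g)\ge2\quad\text{for all } h\in H_i,\ g\in D_i.
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell_i\ge1$ and consider the continuous, piecewise linear function
\[
\Phi(c)=2cn-F_i^c(M)-\ell(3-2c).
\]
Since (L2) fails for $\ell-1$, the maximum of $\Phi$ on $[1,\frac32]$ is positive. By validity, $\Phi(\frac32)=3n-v_i(M)\le0$. So the largest maximizer $c^*$ of $\Phi$ satisfies $c^*<\frac32$. Define
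\[
D_i=\{g\in M_i^{\DIV}: v_i(g)>c^*\},\qquad H_i=\{h\in M: v_i(h)\ge3-c^*\}.
\]
Goods of value above $c^*$ are medium, so $D_i\subseteq U$. For $h\in H_i$ and $g\in D_i$ we have $v_i(h)+\frac13v_i(g)\ge3-\frac23c^*\ge2$.

The weights $W_i^{c^*}$ and $F_i^{c^*}$ differ only on the goods of $D_i$, and by at most $3-2c^*$ on each. Validity and $\Phi(c^*)>0$ therefore give
\[
(3-2c^*)|D_i|\ge2c^*n-F_i^{c^*}(M)>\ell(3-2c^*),
\]
so $|D_i|\ge\ell+1$.

For $x<2$ we can write $f_c(x)=\min\{x,c\}+\max\{0,x-3+c\}$. Hence the right derivative of $\Phi$ at $c^*$ is
\[
2n+2\ell-|\{g\in M:v_i(g)>c^*\}|-|H_i|.
\]
This integer is negative, since $c^*$ is the largest maximizer. Since (L1) fails for $\ell-1$, at most $2n-\ell$ goods are worth more than $c^*$. It follows that $|H_i|\ge2n+2\ell+1-(2n-\ell)=3\ell+1$.
\end{proof}

\subsection{Phase 2: Sharing Goods in Small Groups}

Fix an irreducible instance, together with its levels and the sets $D_i$ and $H_i$ of Lemma~\ref{lem:structure}. These are not recomputed later.

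\begin{definition}[Sharing plan]
A \emph{plan} is a collection of disjoint groups, each of two or three agents. Every group has a \emph{center}, a good that lies in $D_i$ for each of its members $a_i$. Every member $a_i$ has an \emph{anchor} in $H_i$. All centers and anchors of the plan are distinct goods.
\end{definition}

Consider a plan with $r$ groups, of which $b$ have three members. Its \emph{gain} is $\gamma=r+b$. The set $X$ of its members has size $2r+b$, and the plan uses
\begin{equation}\label{eq:used}
3r+b=2|X|-\gamma\le3\gamma
\end{equation}
goods. Thus the gain is the number of goods saved, compared with giving each member two goods. We split the other agents into
\[
Y=\{a_i\in N\setminus X:\ell_i\le\gamma\},\qquad Z=\{a_i\in N\setminus X:\ell_i>\gamma\},
\]
and call the agents of $Z$ \emph{critical}. The following key lemma says that there is a plan with few critical agents. Its proof is in Section~\ref{sec:plan}.

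\begin{lemma}\label{lem:plan}
In an irreducible instance, a plan with $|Z|\le|Y|+b+2$ can be found in polynomial time.
\end{lemma}

\paragraph{Step 4: Sharing.}
Take the plan of Lemma~\ref{lem:plan}. Split each center equally within its group. Each member leaves with her piece and her anchor, and so receives value at least $2$ by Lemma~\ref{lem:structure}.

\medskip
The remaining instance need not be valid, because the plan may have used goods that others regard as divisible. It satisfies the following condition instead, which does not refer to divisibility.

\begin{definition}[Credit]
Let $\beta\ge0$ be an integer. An instance without large goods, whose $n$ agents are partitioned into sets $Y$ and $Z$, has \emph{credit $\beta$} if
\begin{enumerate}[label=(C\arabic*),itemsep=0pt,leftmargin=3em]
\item $|Z|\le|Y|+\beta+1$;
\item $v_i(M)\ge3n-1+\beta$ for every agent $a_i$;
\item every $a_i\in Y$ has at least $2n$ medium goods, or satisfies $F_i^c(M)\ge2cn-1+\beta(2c-2)$ for all $c$.
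\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:after}
The instance that remains after Step 4, with the sets $Y$ and $Z$ of the plan, has credit $b+1$.
\end{lemma}

\begin{proof}
Condition (C1) is Lemma~\ref{lem:plan}. Let $M'$ be the set of remaining goods and let $n'=n-2r-b$. By~\eqref{eq:f}, each of the $3r+b$ removed goods has weight at most $2c-1$. So for every remaining agent $a_i$ and every $c$,
\begin{align}
F_i^c(M')-2cn'&\ge F_i^c(M)-2cn+2c(2r+b)-(2c-1)(3r+b)\notag\\
&=F_i^c(M)-2cn+\gamma(3-2c)+b(2c-2).\label{eq:after}
\end{align}
For $c=\frac32$, this and validity give $v_i(M')\ge3n'+b$, which is (C2).

An agent $a_i\in Y$ satisfied (L1) or (L2) with $\ell=\gamma$ before Step~4. In the first case, by~\eqref{eq:used}, she still has at least $(2n-\gamma)-(2|X|-\gamma)=2n'$ medium goods. In the second case,~\eqref{eq:after} gives
\[
F_i^c(M')-2cn'\ge-(3-2c)+b(2c-2)=-1+(b+1)(2c-2)
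\]
for all $c$. This proves (C3).
\end{proof}

\subsection{Phase 3: Serving the Remaining Agents}

We start with $\beta=b+1$. Each agent keeps her membership in $Y$ or $Z$ until she leaves. While at least two agents remain, we perform Step~5 if it applies and Step~6 otherwise. If a single agent remains, she takes all remaining goods.

\paragraph{Step 5: Spending credit.}
Suppose that $\beta\ge1$ and some agent of $Z$ has at least two medium goods. She leaves with two of them, and $\beta$ decreases by $1$.

\paragraph{Step 6: Earning credit.}
Perform a divider step. If $k$ agents leave, $\beta$ increases by $k$.

\begin{lemma}\label{lem:finish}
Started on an instance with credit $\beta$, Phase 3 is well defined and gives every agent value at least $2$.
\end{lemma}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n=0$. For $n=1$, (C2) gives $v_i(M)\ge2$. Let $n\ge2$.

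Suppose that Step~5 applies. The leaving agent receives at least $2$, and both sides of (C1) fall by $1$. Every other agent $a_i$ loses two goods. Hence $v_i(M)$ falls by less than $4=3+1$, her number of medium goods falls by at most $2$, and by~\eqref{eq:f} the weight $F_i^c(M)$ falls by at most $2(2c-1)=2c+(2c-2)$. So the new instance, with $n-1$ agents, has credit $\beta-1$.

Suppose that Step~5 does not apply. We first find a divider. If $Y\ne\emptyset$, any agent of $Y$ can divide, by (C3) and Lemma~\ref{lem:divide}(a) or (b). If $Y=\emptyset$, then $|Z|=n\ge2$, so (C1) gives $\beta\ge1$. As Step~5 does not apply, every agent has at most one medium good, and she can divide by (C2) and Lemma~\ref{lem:divide}(c).

Let $k\ge1$ agents leave in the divider step. Then $|Y|$ falls by at most $k$, so (C1) holds with $\beta+k$. To an agent $a_i$ who stays, each removed bundle is worth less than $2$, and hence contains at most one medium good. So she loses at most $k$ medium goods, $v_i(M)$ falls by at most $2k=3k-k$, and $F_i^c(M)$ falls by at most $2k=2ck-k(2c-2)$. The new instance, with $n-k$ agents, has credit $\beta+k$.
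\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the numbers $\mu_i$, dismiss the agents with $\mu_i=0$, scale the other valuations, and run Phase~1. If agents remain, run Phases~2 and~3. By Lemmas~\ref{lem:weight} and~\ref{lem:reduce}--\ref{lem:finish}, every agent who was not dismissed receives at least $2=\frac23\mu_i$. By Lemma~\ref{lem:mu}, the allocation is $\frac23$-MMS. Example~\ref{ex:upper} shows that the ratio is optimal.

It remains to bound the running time. Each $\mu_i$ is a minimum of $O(n^2)$ explicit terms, and every step removes at least one agent. The function $c\mapsto F_i^c(M)$ is piecewise linear, with breakpoints among the numbers $v_i(g)$ and $3-v_i(g)$. So the levels and the maximizers in Lemma~\ref{lem:structure} are found by inspecting the breakpoints in $[1,\frac32]$ and the two endpoints. Lemmas~\ref{lem:divide},~\ref{lem:hall} and~\ref{lem:plan} cover the other operations. Finally, each proper piece cut off in Step~1 is a fraction $2/v_i(g)$ of an original good $g$, where $v_i(g)$ is the scaled input value. The size of any remainder is $1$ minus a sum of such fractions, at most one per agent, so all numbers have polynomial length.
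\end{proof}

Bei, Liu and Lu~\cite{BLL} also consider heterogeneous divisible goods. There, each good is an interval, and an agent who regards it as divisible values its pieces by integrating her own density function.

\begin{corollary}\label{cor:cake}
A $\frac23$-MMS allocation also exists when the divisible goods are heterogeneous.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mu} uses only that values are additive over the pieces of a divisible good, and the algorithm cuts goods only in Steps~1 and~4. In Step~1, let each agent claim the shortest prefix of $g$ that is worth at least $2$ to her. An agent who stays and regards $g$ as divisible again loses at most $2$. In Step~4, divide each center proportionally within its group~\cite{Steinhaus}, so that each member receives at least a third of her value for it. The rest of the proof is unchanged.
\end{proof}

\subsection{Finding the Sharing Plan}\label{sec:plan}

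We finally prove Lemma~\ref{lem:plan}. The proof uses only the following facts about the instance:
\[
\ell_i\ge1,\qquad |D_i|\ge\ell_i+1,\qquad |H_i|\ge3\ell_i+1,\qquad D_i\subseteq U,\qquad |U|\le2n-1.
\]

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Write $z=|Z|$. Since $n=2r+b+|Y|+z$, the required inequality $z\le|Y|+b+2$ is equivalent to
\begin{equation}\label{eq:goal}
2z\le n-2r+2.
\end{equation}

We begin with two ways of obtaining plans. First, any two or three agents whose sets $D_i$ have a common good form a plan with one group. Indeed, at most four goods are needed and $|H_i|\ge4$, so the anchors can be picked greedily.

Second, define a \emph{seed} to be two disjoint pairs of agents together with two distinct goods, one for each pair, such that each good lies in the sets $D_i$ of both agents of its pair, and at least two of the four agents have level at least $2$. A seed extends to a plan with two groups. Let the agents of level $1$ pick their anchors first. There are at most two of them, so each has $|H_i|\ge4$ and must avoid at most three goods. Each of the others has $|H_i|\ge7$ and must avoid at most five goods.

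We can search for a seed by enumeration. There are three cases.

\paragraph{Case 1: There is a seed.}
Start from the resulting plan with $r=2$. Given a plan with gain $\gamma$, call an agent \emph{high} if $\ell_i>\gamma$, and \emph{low} otherwise. Critical agents are high, and every high agent has $|H_i|\ge3\gamma+4$. By~\eqref{eq:used}, a plan with gain at most $\gamma+1$ uses at most $3\gamma+3$ goods. So a high agent always finds an unused anchor in the following two moves, which we apply as long as possible.
\begin{itemize}[leftmargin=*]
\item \emph{Join.} If the set $D_i$ of a critical agent $a_i$ contains the center of a group of two, she joins that group and picks an unused anchor.
\item \emph{Open.} If two critical agents $a_i,a_j$ have a good $g\in D_i\cap D_j$ that is not a center, they form a new group with center $g$. If $g$ was the anchor of a high member, that member picks a new anchor. If $g$ was the anchor of a low member, that member is dropped from the plan, and her group is dissolved if it had only two members. Then $a_i$ and $a_j$ pick unused anchors.
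\end{itemize}
Neither move decreases $r$. If no member is dropped, the gain increases by $1$. Dropping a member costs exactly one unit of gain, whether or not her group is dissolved. So in that event the gain is unchanged and the number of low members decreases. Both quantities lie between $0$ and $n$, so the process stops after $O(n^2)$ moves, with $r\ge2$.

Consider the final plan. Every critical agent has $|D_i|\ge\gamma+2=r+b+2$. As no Join move applies, $D_i$ contains at most $b$ centers, and therefore at least $r+2$ goods that are not centers. As no Open move applies, no such good belongs to the sets of two critical agents. Counting the centers as well, we get
\[
z(r+2)+r\le|U|\le2n-1.
\]
Suppose that the plan violates the required inequality. Then $z\ge|Y|+b+3\ge3$, and~\eqref{eq:goal} fails, so $n\le2z+2r-3$. Hence $z(r+2)+r\le4z+4r-7$, that is,
\[
(z-3)(r-2)\le-1.
\]
This contradicts $z\ge3$ and $r\ge2$.

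\medskip
In the other two cases we use a plan with one group, so~\eqref{eq:goal} reads $2z\le n$.

\paragraph{Case 2: There is no seed, and some good $g$ lies in at least three sets $D_i$.}
Among the agents with $g\in D_i$, take three of highest level, and let them form a group with center $g$. Then $\gamma=2$, so critical agents have level at least $3$ and $|D_i|\ge4$.

Suppose that no critical agent has $g\in D_i$. If the sets of two critical agents intersected, these agents and two members of the group would form a seed. So these sets are disjoint, and $4z\le2n-1$, which suffices.

Suppose instead that some critical agent has $g\in D_i$. Then all three members have level at least $3$. Fix two of them. As there is no seed, the sets $D_i\setminus\{g\}$ of the other $n-2$ agents are pairwise disjoint. All are nonempty, and those of the critical agents and of the third member have size at least $3$. Thus $(n-2)+2(z+1)\le|U\setminus\{g\}|\le2n-2$, which gives $2z\le n-2$.

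\paragraph{Case 3: There is no seed, and every good lies in at most two sets $D_i$.}
Call two agents \emph{adjacent} if their sets $D_i$ intersect. Some two agents are adjacent, because $\sum_i|D_i|\ge2n>|U|$. Let $K$ be the set of agents of level at least $2$; they have $|D_i|\ge3$. Our plan will consist of one adjacent pair, so $\gamma=1$ and $Z=K\setminus X$.

\begin{itemize}[leftmargin=*]
\item \textbf{Sub-Case 3.1:} Two agents of $K$ are adjacent. Let them form the group, with center $g$. The sets $D_i$ of the other $n-2$ agents do not contain $g$, and they are pairwise disjoint because there is no seed. Hence $1+2(n-2)+z\le2n-1$. So $z\le2\le|Y|+b+2$.

\item \textbf{Sub-Case 3.2:} No two agents of $K$ are adjacent. Consider the bipartite graph of adjacencies between $K$ and $N\setminus K$. Two disjoint edges would come from two distinct goods, and so would form a seed. A bipartite graph without two disjoint edges has all its edges at one vertex. Let $a$ be such a vertex; if the graph has no edge, let $a$ be any agent who is adjacent to another agent. Let $a$ and an agent adjacent to her form the group.

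Put $K'=K\setminus\{a\}$, so that $Z\subseteq K'$. An agent of $K'$ is adjacent to nobody except possibly $a$. The $n-1-|K'|$ agents outside $K'\cup\{a\}$ have sets of size at least $2$, and each good lies in at most two sets, so their sets cover at least $n-1-|K'|$ goods. Therefore
\[
3|K'|+(n-1-|K'|)\le2n-1,
\]
which gives $2z\le2|K'|\le n$.
\end{itemize}
In every case the plan is found in polynomial time.
\end{proof}

\section{Conclusion}

We have shown that the optimal MMS guarantee under subjective divisibility is $\frac23$ for every $n\ge2$, and that it can be attained in polynomial time. This answers the question of~\cite{BDLW,Feige}. Since all goods in Example~\ref{ex:upper} have the same value, disagreement about divisibility alone already produces the worst case, and disagreement about values does not lower the ratio further.

Our argument relies on additivity across goods and on equal entitlements. It would be interesting to know what survives without these assumptions, and whether the $\frac23$ guarantee is compatible with the relaxations of envy-freeness studied in~\cite{BLL}.

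\begin{thebibliography}{99}

\bibitem{AS}
E.~Aigner-Horev and E.~Segal-Halevi.
Envy-free matchings in bipartite graphs and their applications to fair division.
\emph{Information Sciences}, 587, 2022. arXiv:1901.09527.

\bibitem{AG}
H.~Akrami and J.~Garg.
Breaking the $3/4$ barrier for approximate maximin share.
In \emph{SODA}, pages 74--91, 2024.

\bibitem{BDLW}
X.~Bei, K.~Ding, B.~Li, and F.~Wang.
Approximate maximin share with subjective divisibility: Beating the 1/2 barrier.
arXiv:2606.13057, 2026.

\bibitem{BLLLL}
X.~Bei, Z.~Li, J.~Liu, S.~Liu, and X.~Lu.
Fair division of mixed divisible and indivisible goods.
\emph{Artificial Intelligence}, 293, 2021.

\bibitem{BLL}
X.~Bei, S.~Liu, and X.~Lu.
Fair division with subjective divisibility.
\emph{Games and Economic Behavior}, 2025. arXiv:2310.00976.

\bibitem{BLLW}
X.~Bei, S.~Liu, X.~Lu, and H.~Wang.
Maximin fairness with mixed divisible and indivisible goods.
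\emph{Autonomous Agents and Multi-Agent Systems}, 35, 2021. arXiv:2002.05245.

\bibitem{Budish}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{Feige}
U.~Feige.
A lone divider allocation algorithm with subjective divisibility.
arXiv:2608.26801, 2026.

\bibitem{FG}
U.~Feige and Y.~Gafni.
Fair allocation with optional selling.
arXiv:2608.24600, 2026.

\bibitem{FST}
U.~Feige, A.~Sapir, and L.~Tauber.
A tight negative example for MMS fair allocations.
In \emph{WINE}, 2021.

\bibitem{GMT}
J.~Garg, P.~McGlaughlin, and S.~Taki.
Approximating maximin share allocations.
In \emph{SOSA}, 2019.

\bibitem{GHSSY}
M.~Ghodsi, M.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami.
Fair allocation of indivisible goods: Improvements and generalizations.
In \emph{EC}, pages 539--556, 2018.

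\bibitem{HZ}
X.~Huang and S.~Zhou.
An FPTAS for 7/9-approximation to maximin share allocations.
arXiv:2511.13056, 2025.

\bibitem{Kuhn}
H.~W. Kuhn.
On games of fair division.
In \emph{Essays in Mathematical Economics in Honor of Oskar Morgenstern}. Princeton University Press, 1967.

\bibitem{KPW}
D.~Kurokawa, A.~D. Procaccia, and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2), Article 8, 2018.

\bibitem{MT}
S.~Martello and P.~Toth.
Lower bounds and reduction procedures for the bin packing problem.
\emph{Discrete Applied Mathematics}, 28(1):59--70, 1990.

\bibitem{Steinhaus}
H.~Steinhaus.
The problem of fair division.
\emph{Econometrica}, 16(1):101--104, 1948.

\end{thebibliography}

\end{document}
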